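\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ar}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Unique factorization without invariance]{Unique Factorization for Restricted Parabolic Verma Modules with Non-invariant Highest Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Gamma$ be a group of diagram automorphisms of a symmetrizable Kac-Moody algebra $\g$. We prove unique factorization for tensor products of parabolic Verma modules restricted to $\g^\Gamma$, with no invariance condition on the highest weights, for an infinite family of diagrams of finite, affine and indefinite type. For finite-dimensional simple modules and $\Gamma\ne1$ the answer is complete. Unique factorization holds for any number of factors in types $D$ and $E$, triality included. In type $A$ it holds for two factors and fails for three.
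\end{abstract}
\maketitle

\section{Introduction}

Does a tensor product of representations determine its factors? Rajan \cite{R1} showed that it does for finite-dimensional simple modules of a simple Lie algebra, and this was extended to infinite-dimensional algebras in \cite{VV,RV}. Given a group $\Gamma$ of diagram automorphisms of a symmetrizable Kac-Moody algebra $\g$, one can ask for more. Suppose that
\begin{equation}\label{iso}
\mathrm{Res}_{\g^\Gamma}\bigotimes_{i=1}^r M(\lambda_i,I_i)\;\cong\;\mathrm{Res}_{\g^\Gamma}\bigotimes_{i=1}^r M(\mu_i,J_i),
\end{equation}
where the factors are parabolic Verma modules and the $I_i,J_i$ are connected $\Gamma$-stable sets of nodes. Do the factors match?

Raghavan, Sathish Kumar, Venkatesh and Viswanath \cite[Theorem 2]{RSVV} proved that they do, for $\g$ of finite, affine or hyperbolic type, when \emph{all the highest weights are $\Gamma$-invariant}. For arbitrary highest weights, the closest work is that of Nadimpalli and Pattanayak on finite-dimensional simple modules. They settled $r=1$ in \cite{NP1,NP2}, and $r=2$ for the pairs $(D_n,B_{n-1})$, $(E_6,F_4)$ and $(D_4,G_2)$ in \cite{NP2}. We allow arbitrary weights and arbitrary $r$ at the same time.

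\begin{definition}
A connected, simply-laced, $\Gamma$-stable set of nodes $I$ is a \emph{fork} if it is obtained from its set $F$ of $\Gamma$-fixed nodes by attaching, at one node $o\in F$, paths (the \emph{arms}) that $\Gamma$ permutes transitively, and if either
\begin{enumerate}
\item there are two arms, of any length, and $|F|\ge2$; or
\item there are three arms, each consisting of one node.
\end{enumerate}
Each arm is joined to $o$ by one edge, at an end of the arm.
\end{definition}

Here $F$ may be any connected simply-laced diagram. Examples are $D_n$ $(n\geq 4)$ and $E_6$ with any $\Gamma\neq1$, their untwisted affinizations and overextensions with the same $\Gamma$, and $E_7^{(1)}$ with its involution.

Write $(\lambda,I)\approx(\mu,J)$ if $I=J$ and the diagram $I$ has an automorphism $\gamma$, mapping each $\Gamma$-orbit to itself, with $\lambda(\alpha_j^\vee)=\mu(\alpha_{\gamma j}^\vee)$ for all $j\in I$.

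\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac-Moody algebra with Cartan subalgebra $\h$, and $\Gamma$ a group of diagram automorphisms. Suppose that each pair $(\lambda,I)$ among the $(\lambda_i,I_i)$ and $(\mu_i,J_i)$, $1\le i\le r$, satisfies:
\begin{enumerate}
\item $I$ is connected (possibly empty) and $\Gamma$-stable, and $\lambda(\alpha_j^\vee)\in\mathbb Z_{\ge0}$ for $j\in I$;
\item $I$ is a fork, or $j\mapsto\lambda(\alpha_j^\vee)$ is constant on the $\Gamma$-orbits in $I$.
\end{enumerate}
Then the two sides of \eqref{iso} have the same $\h^\Gamma$-character if and only if $\sum\lambda_i=\sum\mu_i$ on $\h^\Gamma$ and there is $\sigma\in\mathfrak S_r$ with $(\lambda_i,I_i)\approx(\mu_{\sigma i},J_{\sigma i})$ for all $i$.
\end{theorem}

This contains Theorems 1 and 2 of \cite{RSVV}. The condition $|F|\ge2$ cannot be dropped, as our second theorem shows.

\begin{theorem}\label{finite}
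Let $\g$ be a finite-dimensional simple Lie algebra with set of nodes $S$, let $\Gamma\ne1$, and let $r\geq1$. The following are equivalent.
\begin{enumerate}
\item Whenever two products $\bigotimes_{i=1}^rV(\lambda_i)$ and $\bigotimes_{i=1}^rV(\mu_i)$ of finite-dimensional simple modules are isomorphic over $\g^\Gamma$, there is $\sigma\in\mathfrak S_r$ with $(\lambda_i,S)\approx(\mu_{\sigma i},S)$ for all $i$.
\item $\g$ is not of type $A$, or $r\le2$.
\end{enumerate}
\end{theorem}

For example, the $\mathfrak{sl}_4$-modules
\[
V(\omega_1)\otimes V(\omega_3)\otimes V(2\omega_1+\omega_2)\quad\text{and}\quad V(0)\otimes V(\omega_1+\omega_2)\otimes V(2\omega_1+\omega_3),
\]
of dimension $4\cdot4\cdot45=1\cdot20\cdot36$, are isomorphic over $\mathfrak{sp}_4$. We do not describe all such coincidences in type $A$. We also leave open the case of non-invariant weights on diagrams of infinite type that are not forks.

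The method of \cite{VV,RSVV} reads a highest weight from one monomial in the logarithm of its Weyl numerator. A non-invariant weight has more coordinates than there are variables, so one monomial cannot record it. We study the zeros of the numerators instead. In any nontrivial multiplicative relation we find a branch of zeros belonging to only one factor, which is absurd.

Section~\ref{prelim} fixes notation and Section~\ref{tech} develops the general tools. Sections~\ref{two} and~\ref{three} treat forks with two and three arms. Section~\ref{last} deduces both theorems and a corollary for twisted affine algebras.

\section{Preliminaries}\label{prelim}

\subsection{Restricted characters}
We use the notation of \cite{RSVV}. The finite group $\Gamma$ preserves $\h$ and permutes the simple roots. Roots in one orbit $O$ have the same restriction to $\h^\Gamma$. The restrictions for different orbits are linearly independent, as one sees by averaging fundamental coweights over $\Gamma$. So $e^{-\alpha_j}$, for $j\in O$, restricts to a variable $x_O=x_j$.

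A \emph{labelling} of $I$ is a tuple $a\in\mathbb Z_{>0}^I$. A weight $\lambda$ gives the labels $a_j=\lambda(\alpha_j^\vee)+1$. The restricted numerator
\[
U_I(a)=\sum_{w\in W_I}(-1)^{\ell(w)}e^{w(\lambda+\rho)-(\lambda+\rho)}\Big|_{\h^\Gamma}
\]
is a power series in the $x_O$ with constant term $1$. The restricted character of $M(\lambda,I)$ is $e^\lambda U_I(a)$ divided by a denominator independent of $(\lambda,I)$; see \cite[\S2.4]{RSVV}. We need the following result of \cite[\S5.1, \S6.1]{RSVV}, which for $\Gamma=1$ goes back to \cite{VV}.

\begin{proposition}\label{old}
Let $I$ be nonempty, connected and $\Gamma$-stable, and let $a$ be constant on orbits. Every monomial of $\log U_I(a)$ involving all the $x_O$, $O\subseteq I$, is divisible by $\prod x_O^{a_O}$, and this monomial has nonzero coefficient.
\end{proposition}

Hence, as $a$ varies, the parts of these logarithms that involve all the variables are linearly independent.

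\subsection{Expanding numerators}
Let $I$ be simply-laced. The reflection $s_j$ negates $a_j$ and adds $a_j$ to the neighbouring labels. It multiplies the corresponding term of $U_I$ by $-x_j^{a_j}$. For $K\subseteq I$, summing over shortest representatives $w$ of $W_K\backslash W_I$ gives
\begin{equation}\label{coset}
U_I(a)=\sum_w\pm(\text{monomial})\,U_K(wa).
\end{equation}
In particular, $U_I(a)$ vanishes on $x_j^N=1$ if $N$ divides all labels. If $I=K\cup\{j\}$ and $x_j$ is not a variable of $K$, then
\begin{equation}\label{node}
U_I(a)=U_K(a)-x_j^{a_j}U_K(s_ja)+O(x_j^{a_j+1}).
\end{equation}
The use of this second coefficient is due to Rajan \cite{R1}.

\subsection{Numerators of type $A$}
Write $\ar b$ for the numerator of a path with labels $b=(b_1,\dots,b_s)$ and distinct variables, the first two being $y$ and $x$. Up to a monomial, it is an alternant whose exponents have consecutive differences $b_i$. With $[n]=1-y^n$,
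\begin{equation}\label{A2}
\ar{p}=[p],\qquad \ar{p,e}=[p]-x^e[p+e]+x^{p+e}y^p[e].
\end{equation}
Let $b^{+j}=(b_1+j,b_2,\dots,b_s)$ and $R_j(b)=\ar{b^{+j}}/\ar b$. For the empty path put $R_j=1$. By \eqref{node}, $R_j(b)$ is a coefficient of $-\log\ar{j,b_1,\dots,b_s}$. So Proposition~\ref{old} shows that \emph{for fixed $j$ and $s$, the $R_j(b)$ are linearly independent}.

If $c$ and $c'$ differ only in that $c_s<c_s'$, the three-term Pl\"ucker relation gives
\begin{equation}\label{plucker}
R_j(c)-R_j(c')=\pm(\text{monomial})\,\frac{\ar{j,c_1,\dots,c_{s-1}}\,\ar{c^*}}{\ar c\,\ar{c'}},\qquad c^*=(c_2,\dots,c_s,c_s'-c_s).
\end{equation}

Let $A_j=A_j(b,c)$ be the numerator of a path whose middle node has label $j$ and variable $z$, and whose two arms have the same variables and the labels $b,c$, read outwards. By \eqref{coset},
\begin{equation}\label{Aj}
A_j=\ar b\ar c-z^j\ar{b^{+j}}\ar{c^{+j}}+O\big(z^{j+\min(b_1,c_1)}\big).
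\end{equation}
For $s=1$ the full expansion is
\begin{multline}\label{A3}
A_j=[b][c]\big(1+(yz)^{b+c+2j}\big)-[b+j][c+j]\,z^j\big(1+(yz)^{b+c}\big)\\
+[j][b+c+j]\,z^j\big((yz)^b+(yz)^c\big).
\end{multline}

The next lemma is a form of factorizations of Ayyer and Behrend \cite[Theorems 2 and 3]{AB}. For a set $l$ of $n$ integers, let $D(l)$ be the alternant with exponents $l$ in $s_1^{\pm1},\dots,s_{\lfloor n/2\rfloor}^{\pm1}$, together with $s_0=1$ if $n$ is odd.

\begin{lemma}\label{AB}
Let $M=-M$ be a set of $n-1$ integers with positive part $M^+$, and let $v\notin M$. Up to sign and a nonzero constant depending only on $n$, the alternant $D(M\cup\{v\})$ equals
\begin{align*}
&\det(s_i^m+s_i^{-m})_{i\ge1,\,m\in M^+\cup\{0\}}\cdot\det(s_i^m-s_i^{-m})_{i\ge1,\,m\in M^+\cup\{v\}}&&(n\text{ even}),\\
&\det(s_i^m-s_i^{-m})_{i\ge1,\,m\in M^+}\cdot\det(s_i^m+s_i^{-m})_{i\ge0,\,m\in M^+\cup\{v\}}&&(n\text{ odd}).
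\end{align*}
\end{lemma}
\begin{proof}
Replace the rows for $s_i^{\pm1}$ by their sum and difference, and do the same with the columns for $\pm m$. The matrix becomes block triangular.
\end{proof}

\section{Technical results}\label{tech}

Let $I$ be a fork with arms of length $m$. A \emph{relation} is a finitely supported integer-valued function $f$ on labellings, taken up to permutation of the arms, such that $\prod U_I(a)^{f(a)}=1$. Its \emph{members} are the $a$ with $f(a)\neq0$. Sections~\ref{tech}--\ref{three} prove the following.

\begin{theorem}\label{indep}
A fork has no nonzero relation.
\end{theorem}

\subsection{}
The first lemma will let us separate factors with different sets $I$.

\begin{lemma}\label{split}
If a finite sum $L=\sum f(a)\log U_I(a)$ has no monomial involving all the variables of $I$, then $L=0$.
\end{lemma}
\begin{proof}
Fix an orbit $O$. The element $\prod_{j\in O}s_j$ commutes with $\Gamma$. It acts by $x_O\mapsto x_O^{-1}$ and $x_{O'}\mapsto x_{O'}x_O^{n(O')}$, where $n(O')\geq 0$ is positive exactly when $O'$ is adjacent to $O$. Expand in the variables other than $x_O$. Anti-invariance of Weyl numerators shows that each term of $U_I(a)/U_O(a)$ is an invariant rational function. So the same holds for each term $x^\nu L_\nu(x_O)$ of $L$ with $\nu\ne0$.

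We show by downward induction that no monomial of $L$ has support $\mathcal J$, for any nonempty set $\mathcal J$ of orbits. If $\mathcal J$ is proper, choose $O\notin\mathcal J$ adjacent to it. For $\nu$ with support $\mathcal J$, the function $L_\nu$ is constant by induction. Since $x^\nu$ is not invariant, $L_\nu=0$.
\end{proof}

\subsection{}
Let $P$ be a point whose nonzero coordinates belong to a subdiagram of finite type. Each $U_K(a)$ is a power series in the remaining variables with polynomial coefficients. It therefore lies in the ring $\mathcal R_K$ of formal power series at $P$ in the variables of $K$, which is factorial. We often use this observation: if $p\mid G$ and $p|_{x=0}\ne0$, then $p|_{x=0}$ divides the lowest nonzero coefficient of $G$ as a series in $x$.

The next lemma is an elementary substitute for the irreducibility theorems of \cite{DZ,R2}.

\begin{lemma}\label{rigid}
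Let $K$ be connected and simply-laced, with distinct variables. Let $i,j$ be adjacent nodes with $a_i\nmid a_j$. Let $P$ be the point where $x_i$ is a primitive $a_i$-th root of unity $\zeta$ and the other variables vanish. Then $U_K(a)$ has a simple zero at $P$, and it divides $U_K(a')$ in $\mathcal R_K$ only if $a'=a$.
\end{lemma}
\begin{proof}
On the $x_i$-axis, $U_K(a')=1-x_i^{a_i'}$. This gives the first claim and forces $a_i\mid a_i'$. Let $K=\{i,j\}$. By \eqref{A2}, the zero set of $U_K(a')$ near $P$ is $x_i=\zeta$ if $a_i\mid a_j'$. Otherwise it is
\[
\log(x_i/\zeta)=-(1-\zeta^{a_j'})\,x_j^{a_j'}/a_i'+\cdots.
\]
Comparison with $a$ gives $a_j'=a_j$ and then $a_i'=a_i$.

Now enlarge $K$ by one adjacent node $v$ at a time. By induction $a'=a$ on $K$. If $a_v\ne a_v'$, then by \eqref{node} the lowest $x_v$-coefficient of the difference of the two numerators is $\pm U_K(s_va)$ or $\pm U_K(s_va')$. By induction neither is divisible by $U_K(a)$.
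\end{proof}

\subsection{}
For $0\le s\le m$, let $K_s$ consist of $F$ and the first $s$ nodes of each arm. Let $a+d\varpi_i$ be obtained from $a$ by adding $d$ at the $s$-th node of arm $i$ (at $o$ if $s=0$). Call two arms \emph{alike} if $a$ labels them in the same way on $K_s$.

\begin{lemma}\label{crit}
Let $a$ be a member of a relation and $K=K_s$. Suppose that the nonzero coordinates of $P$ belong to $K$, and let $q$ be a prime factor of $U_K(a)$ in $\mathcal R_K$. Then the following cannot both hold.
\begin{enumerate}
\item[(i)] Every member $a'$ with $q\mid U_K(a')$ agrees with $a$ on $K$, up to permuting arms.
\item[(ii)] For each $d\ge1$, the series $U_K(a+d\varpi_i)$, with one $i$ from each class of alike arms, are linearly independent over $\mathbb C$ modulo $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume both. Choose a prime factor $p$ of $U_I(a)$ whose restriction to $K$ is divisible by $q$. Then $p\mid U_I(a')$ for some other member $a'$. By (i) we may assume $a'=a$ on $K$, so $s<m$.

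The \emph{tail} of an arm is the pair $(d,b)$, where $d$ is the label of its node $s+1$ and $b$ lists the later labels. Permute alike arms of $a'$ so that as many tails as possible agree with those of $a$. Let $X$ be the variable of the nodes $s+1$.

Divide $U_I(a)$ by the product of the units $\ar b$. The quotient is $U_K(a)$ plus one term for each nonempty set of arms. That term depends only on $a|_K$ and the tails of those arms, and its order in $X$ is at least the sum of their labels $d$. By \eqref{node}, the term for a single arm $i$ begins with $-X^dU_K(a+d\varpi_i)R_d(b)$.

Subtract the corresponding quotient for $a'$. Let $d$ be the least first label among the tails at which $a$ and $a'$ disagree. The difference is divisible by $X^d$, with coefficient
\[
\sum\pm\, U_K(a+d\varpi_i)R_d(b),
\]
summed over the disagreeing tails with first label $d$. By our choice of permutation, no two terms from alike arms cancel. Now $p|_{X=0}$ divides $U_K(a)$, so up to a unit it is a product of primes of $\mathcal R_K$, one of which is $q$. Hence $q$ divides the displayed sum. As the $R_d(b)$ are linearly independent series in other variables, this contradicts (ii).
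\end{proof}

\begin{corollary}\label{const}
Every member of a relation is constant on $F$.
\end{corollary}
\begin{proof}
Otherwise Lemma~\ref{rigid} applies to $F$, and gives (i) and (ii) for $s=0$ and $q=U_F(a)$.
\end{proof}

We write $k$ for the label of a member on $F$. Setting variables of $F$ to zero keeps distinct members distinct. So \emph{we may assume that $F=\{o,o'\}$ if there are two arms, and $F=\{o\}$ if there are three}. In both cases $K_1$ has type $D_4$. The variables of $o$, of $o'$ and of the first nodes of the arms will be $z$, $w$ and $y$.

\subsection{}\label{degenerate}
Call a member \emph{degenerate} if its labels on $K_1$ all equal $k$, except that one arm may begin with $2k$. Then $U_{K_1}(a)$ is a product of binomials. Indeed, in the $k$-th powers of the variables it is the Weyl denominator, possibly multiplied by the half-spin character $(1+y)(1+yz)(1+yzw)$, where $w=y$ if there are three arms.

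\emph{A relation is zero if all its members are constant, or if $m=1$ and all are degenerate.} For this, recall that the polynomials $1-z^k$ are multiplicatively independent. Restriction to the $z$-axis shows that the exponents of the members with a given $k$ sum to zero, which settles the first case. In the second case, restriction to the $y$-axis leaves a relation among the $[2k]/[k]$, and these too are independent.

\subsection{}
Consider $D_4$ with central label $k$, and with leaves having labels $a_j$ and distinct variables $y_j$. Let $\xi$ be a primitive $k$-th root of unity. Put $z=\xi\exp(-v/k)$ and $\eps_e=1-\xi^e$.

\begin{lemma}\label{star}
Near $v=y_j=0$ the zero set of the numerator is $v=\sum_{J\neq\emptyset}\Phi_J$, where $\Phi_J$ involves exactly the $y_j$ with $j\in J$. The series $\Phi_J=\Phi[a_j:j\in J]$ depends only on $k$ and these labels. It is divisible by $\prod_Jy_j^{a_j}$, and is zero if $k$ divides all these labels. The coefficient of $\prod_Jy_j^{a_j}$ in $\Phi[e]$, $\Phi[e,nk]$ and $\Phi[e,nk,n'k]$ is $\eps_e$, $n\eps_e$ and $2nn'\eps_e$ respectively.
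\end{lemma}
\begin{proof}
All but the last claim follow from the implicit function theorem, \eqref{coset} and \eqref{node}. Put $X_j=y_j^{a_j}$. Modulo all the $y_j^{a_j+1}$, the numerator is $\prod(1-X_j)-z^k\prod(1-z^{a_j}X_j)$. So $v\equiv\sum X_j(1-z^{a_j})$. For the labels $e,nk,n'k$ this gives $v\equiv\eps_eX_1/(1-nX_2-n'X_3)$.
\end{proof}

\section{Unique factorization for forks with two arms}\label{two}

Fix a relation on a fork with two arms.

\subsection{}
Write a labelling of $K_s$ as $a=(k;b,c)$ and put $U=U_{K_s}(a)$. By \eqref{node},
\begin{align}
U&=A_k-w^kA_{2k}+O(w^{k+1}),\notag\\
U/(1-w^k)&=\ar b\ar c-z^k(1+w^k)\ar{b^{+k}}\ar{c^{+k}}+O(z^{k+1}).\label{zexp}
\end{align}
Let $H$ be an irreducible hypersurface, in the space of the arm variables, along which $t=\ar b$ vanishes simply and $\ar{b^{+k}}$ does not vanish identically. Let $P$ have $z=w=0$ and be a very general point of $H$. Then $t$ is a local coordinate, and an arm numerator vanishes at $P$ only if it vanishes on $H$.

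If $\ar c(P)\ne0$, then $U$ is a unit times $t-\varphi$, where
\begin{equation}\label{phi}
\varphi=\varphi_0+w^k\varphi_1+O(w^{k+1}),\qquad A_k|_{t=\varphi_0}=0,\qquad \varphi_1=\frac{A_{2k}}{\partial_tA_k}\Big|_{t=\varphi_0}.
\end{equation}
By \eqref{zexp}, $\varphi=z^k(1+w^k)\ar{b^{+k}}R_k(c)|_H+O(z^{k+1})$. If $c=b$, then $U$ has the two roots $\varphi=\pm z^{k/2}(1+w^k)^{1/2}\ar{b^{+k}}|_H+\cdots$.

We call these roots \emph{branches}. The \emph{type} of a branch is the pair consisting of the $z$-order of $\varphi|_{w=0}$ and the least positive exponent of $w$ in $\varphi$. The type is $(k,k)$ if $\ar c\ar{c^{+k}}$ is nonzero at $P$, and $(k/2,k)$ if $c=b$. The \emph{initial term} of a series is found by taking the lowest power of $w$ and then of $z$.

We apply Lemma~\ref{crit} to the prime $q$ vanishing on a branch $\varphi$ of $a$. Let $\Theta_L$ (resp.\ $\Theta_R$) be the value on $\varphi$ of the numerator obtained by adding $d$ to the last label of $b$ (resp.\ $c$). When that numerator has a single branch $\varphi'$, this value is a unit times $\varphi-\varphi'$. Condition (ii) holds if $\Theta_R\ne0$ and, in case $b\ne c$, the two values are linearly independent. Since $\Theta_R$ vanishes at $P$, it is enough that $\Theta_R\neq0$ and $\Theta_L$ is a unit.

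The next lemma uses the second fixed node, and has no analogue in type $A$.

\begin{lemma}\label{second}
Let $c,c',c^*$ be as in \eqref{plucker}, with $\ar c$, $\ar{c'}$ and $\ar{k,c_1,\dots,c_{s-1}}$ nonzero at $P$. Then $(k;b,c)$ and $(k;b,c')$ have different branches in each of these cases:
\begin{enumerate}
\item $\ar{c^*}(P)\ne0$;
\item $\ar{c^*}$ vanishes simply on $H$, $\ar{c^{+k}}(P)\ne0$, and $b_1,c_1\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the coefficients of $z^k$ differ, by \eqref{plucker}. In case (2) suppose that the branches agree. Divide $A_j(b,c)$ by $\ar c$ and $A_j(b,c')$ by $\ar{c'}$, and call the results $B_j$ and $B_j'$. Evaluate at $t=\varphi_0$, which has order $k$, using \eqref{Aj} and \eqref{plucker}.

Since $R_k(c)-R_k(c')$ has a simple zero on $H$, the series $\partial_tB_k/\partial_tB_k'-1$ has order exactly $k$. On the other hand $B_{2k}$ has order $k$, while $B_{2k}-B_{2k}'=O(z^{3k})$ because $t$ divides $R_{2k}(c)-R_{2k}(c')$. Thus $B_{2k}/B_{2k}'-1=O(z^{2k})$. By \eqref{phi} the two series $\varphi_1$ differ, a contradiction.
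\end{proof}

\subsection{}
\begin{proposition}\label{layer}
Every member is degenerate.
\end{proposition}
\begin{proof}
Suppose not. We work on $K_1$, so $b$ and $c$ are integers. Let $N$ be the largest label on $K_1$ of a nondegenerate member. We verify (i) and (ii) of Lemma~\ref{crit}. At each point used below, a degenerate member can vanish only along $z=\xi$ or $y=\zeta$. Our branch will be different from this, so degenerate members can be ignored.

\smallskip
\emph{Case 1: some nondegenerate member $a=(k;b,c)$ has $k=N$.} Say $c\le b\le k$, so that $c<k$. Here we use the point and the branches of Lemma~\ref{star}. A nondegenerate member vanishing there has the same $k$.

Consider any labelling $(k;e,e')$ in which $e$ is the least label not divisible by $k$. Its branch has $y$-order $e$. After removing the terms that do not involve the leaf labelled $e'$, the lowest term in $y$ is
\[
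\eps_{e'}(1+w^k+\cdots)\,y^{e'}\ \text{ if }k\nmid e',\qquad n\eps_e(1+2w^k+\cdots)\,y^{e+e'}\ \text{ if }e'=nk.
\]
So a nonzero branch determines $e$ and $e'$. This gives (i), and shows that $\Theta_L,\Theta_R\ne0$. If $b>c$, then $\Theta_R$ has $y$-order $c$ and $\Theta_L$ has $y$-order at least $b$. This gives (ii).

\smallskip
\emph{Case 2: all nondegenerate members have $k<N$.} Choose one with $b=N$. Let $H$ be the point $y=\zeta$, a primitive $N$-th root of unity. A nondegenerate member vanishing there has an arm beginning with $N$. There are three possibilities.
\begin{enumerate}
\item[(a)] $c=b$. The type is $(k/2,k)$.
\item[(b)] $c\ne b,\,b-k$. The type is $(k,k)$.
\item[(c)] $c=b-k$. Here $c\ne k$ by nondegeneracy, so $\zeta^{2k}\ne1$. By \eqref{A3}, at $y=\zeta$ we have
\[
A_k=0,\qquad A_{2k}=-[k][2k]\,z^{2k}\big(1-\zeta^cz^c+O(z^b)\big).
\]
So the type is $(\infty,k)$.
\end{enumerate}
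The type determines $k$ and which possibility occurs. In (b) the branch also determines $c$, by Lemma~\ref{second}(1). This proves (i).

We turn to (ii). In (a), $\Theta_R|_{w=0}$ has order $k/2$ if $b\nmid d$, and begins with $(d/b)[k]^2z^k$ if $b\mid d$. So it is nonzero.

Now let $c<b$. If $b\nmid d$, then $\Theta_L$ is a unit and $\Theta_R|_{w=0}$ begins with $\zeta^c[k]^2[d]z^k/[c]\ne0$. Suppose that $b\mid d$. The initial term of the branch of $(k;b+d,c)$ is that of $\varphi$ divided by $1+d/b$. The branch $\varphi'$ of $(k;b,c+d)$ has the same initial term as $\varphi$. So it remains to show that $\varphi'\ne\varphi$.

In (b) with $c\ge k$, this is Lemma~\ref{second}(2). In (b) with $c<k$, formulas \eqref{A3} and \eqref{plucker} show that $\varphi_0-\varphi_0'$ has order $k+c$. In (c), compare the two quotients defining $\varphi_1$ and $\varphi'_1$. The ratio of their numerators differs from $1$ at order exactly $c$. The ratio of their denominators differs from $1$ at order exactly $k$, as in Lemma~\ref{second}. Since $c\ne k$, we get $\varphi_1\ne\varphi_1'$.
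\end{proof}

\subsection{}
\begin{proposition}\label{long}
If $m\ge2$, every member is constant.
\end{proposition}
\begin{proof}
Suppose not, and let $k$ be the largest label on $F$ of a non-constant member. By the denominator formula, the only possible branch of a constant member is $t=0$. Constant members will therefore play no role: in each case below, either they do not vanish at $P$ or our branch is nonzero.

\smallskip
\emph{Case 1: some member with this $k$ has an arm beginning with $2k$.} Work on $K_2$, with $b=(2k,e)$ and $c=(k,e')$. Let $\zeta$ be a primitive $2k$-th root of unity, and let $H$ be the component of $\ar b=0$ through $(y,x)=(\zeta,0)$. A non-constant member vanishing at $P$ has an arm whose first label is divisible by $2k$. By Proposition~\ref{layer} and maximality, it agrees with $a$ on $K_1$. So (i), and also $\Theta_R\ne0$, will follow once we show that the branch determines $(e,e')$.

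Suppose first that $2k\nmid e$. By Lemma~\ref{rigid}, the only arm numerator vanishing at $P$ is $\ar b$. So $e$ is determined and $\Theta_L$ is a unit. Lemma~\ref{second} separates any two values of $e'$. Indeed, if $\ar{c^*}(P)=0$ in that lemma, then $c^*=b$, so $c=(k,2k)$ and $c^{+k}\ne b$.

Suppose next that $2k\mid e$. Then $H$ is the line $y=\zeta$, on which $\ar{2k,\tilde e}$ vanishes exactly when $2k\mid\tilde e$. Use $y-\zeta$ as the coordinate. On $H$, formula \eqref{A2} gives $\ar{3k,e}=\ar{5k,e}=2(1-x^e)$. The quotient of this by $\partial_y\ar b$ is a fixed nonzero constant times
\[
G_e=\frac{2k(1-x^e)}{2k-(2k+e)x^e+ex^{2k+e}}=1+\frac{e}{2k}x^e+\cdots.
\]
If $2k\nmid e'$, the initial term of the branch is a fixed constant times $z^kG_eM_{e'}$. Here $M_{e'}=\ar{2k,e'}/\ar{k,e'}$, which has $x$-order $e'$ on $H$.

If $2k\mid e'$, view $A_k$ and $A_{2k}$ as $6\times6$ alternants, so that \eqref{coset} is their Laplace expansion into products of two $3\times3$ alternants. Such a $3\times 3$ alternant vanishes on $H$ exactly when its exponents are all congruent modulo $2k$. The exponents of $A_k$ have residues $0,0,0,k,0,0$, so $A_k$ vanishes on $y=\zeta$. Those of $A_{2k}$ have residues $0,0,0,0,k,k$. Its lowest surviving term exchanges the third and fifth exponents, and equals $z^{3k}y^k\ar{5k,e}\ar{2k,k+e'}$. So the initial term of the branch is a fixed constant times $w^kz^{3k}G_eM_{e'}$. Now $M_{e'}=\ar{2k,k+e'}/\ar{k,e'}$, which has $x$-order $k+e'$.

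In both cases the initial term determines $e'$, and then $e$. If $2k\nmid d$, then $\Theta_L$ is a unit. If $2k\mid d$, the initial coefficients of $\Theta_L$ and $\Theta_R$ are $(G_e-G_{e+d})M_{e'}$ and $G_e(M_{e'}-M_{e'+d})$, up to factors of $x$-order zero. Their $x$-orders differ by $e$, so (ii) holds.

\smallskip
\emph{Case 2: all members with this $k$ are constant on $K_1$.} Let $s\ge2$ be least such that one of them is non-constant on $K_s$. Write it as $(k;b,c)$, with
\[
b=(k,\dots,k,e),\qquad c=(k,\dots,k,e'),\qquad e\ne k.
\]
Apply Lemma~\ref{rigid} to the last two nodes of $b$, taking for $i$ the one with the larger label. Let $P_0$ be the point in that lemma, and $H$ the component of $\ar b=0$ through $P_0$. The only arm numerator vanishing on $H$ is $\ar b$.

The type is $(k/2,k)$ if $e'=e$, and $(k,k)$ otherwise. Together with Lemma~\ref{second}, this shows that different values of $e'$ give different branches. Also $\Theta_L$ is a unit if $e'\ne e$. This proves (ii), and proves (i) for members with the same $k$.

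Any other member vanishing at $P$ has the form $(\kappa;b,\tilde c)$ with $\kappa=k/2=\tilde c_1$. We must show that its branch $\tilde\varphi$ is not $\varphi$. If $\tilde c^{+\kappa}\ne b$, its type is $(\kappa,\kappa)$ and we are done. So let $\tilde c=(\kappa,b_2,\dots,b_s)$, and put $\hat c=(\kappa,b_2+\kappa,b_3,\dots,b_s)$. By \eqref{coset},
\begin{align*}
A_\kappa&=t\ar{\tilde c}-z^\kappa t\ar{b^{+\kappa}}+z^ky^\kappa\ar{b^{+k}}\ar{\hat c}+O(z^{k+1}),\\
A_{2\kappa}&=t\ar{\tilde c}-z^k\ar{b^{+k}}\ar{b^{+\kappa}}+O(z^{k+1}).
\end{align*}
So at $t=\tilde\varphi_0$ we have $A_{2\kappa}=-z^k\ar{b^{+k}}Q|_H+O(z^{k+1})$, where
\[
Q=\ar{b^{+\kappa}}-\ar b+y^\kappa\ar{\hat c}=y^\kappa\ar{b_2+\kappa,b_3,\dots,b_s}+O(y^{\kappa+1}).
\]
The last numerator is taken in the variables after $y$.

If $s\ge3$ or $e>k$, then $y=0$ at $P_0$. There $\ar{b_2,\dots,b_s}$ does not divide $\ar{b_2+\kappa,b_3,\dots,b_s}$. This follows from Lemma~\ref{rigid} if $s\ge3$, and from $e\nmid\kappa$ if $s=2$. Hence $Q|_H\ne0$. So $w^\kappa$ occurs in $\tilde\varphi$, while it does not occur in $\varphi$.

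If $s=2$ and $e<k$, then $A_\kappa$ is the alternant with exponents $0,\pm k,\pm(k+e),\kappa$. The first factor in Lemma~\ref{AB} is a numerator of type $D_3$, namely
\[
t-(yz)^k\ar{k,k+e}+(yz)^{k+e}x^e\ar{k+e,k}+O(z^{2k}).
\]
So $\tilde\varphi_0$ has order $k$ and contains $z^{k+e}$. But $\varphi|_{w=0}$ either has order $k/2$ or, by \eqref{Aj}, has no exponent strictly between $k$ and $2k$.
\end{proof}

Propositions~\ref{layer} and~\ref{long}, with \S\ref{degenerate}, prove Theorem~\ref{indep} for two arms.

\section{Unique factorization for forks with three arms}\label{three}

Now $I=D_4$, and a labelling is $(k;a_1,a_2,a_3)$. The numerators are polynomials in $y$ and $z$. Fix a relation. Every branch of the curve defined by one member must lie on the curve of another.

\subsection{}
\begin{proposition}\label{divide}
In every member, $k$ divides $a_1$, $a_2$ and $a_3$.
\end{proposition}
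\begin{proof}
Otherwise choose a member violating this, with $k$ maximal. Its branch in Lemma~\ref{star} is nonzero, of order $e$, the least label not divisible by $k$. Another member with this branch has the same $k$, by maximality, and hence the same $e$. Let their leaves be $(e,c,d)$ and $(e,c',d')$.

Divide all labels and exponents by $k$, so that $k=1$ and $e\notin\mathbb Z$. Put $\eps=\eps_e$ and
\[
\delta_a=\Phi[a]+\Phi[e,a],\qquad \iota(c,d)=\Phi[c,d]+\Phi[e,c,d].
\]
Equality of the branches says that
\begin{equation}\label{eq}
\delta_c+\delta_d+\iota(c,d)=\delta_{c'}+\delta_{d'}+\iota(c',d').
\end{equation}
The leading term of $\delta_a$ is $\eps_ay^a$ if $a\notin\mathbb Z$, and $a\eps y^{e+a}$ if $a\in\mathbb Z$. Moreover $\delta_1=\delta_{e+1}$ exactly. Indeed, $A_1(e,1)$ and $A_1(e,e+1)$ have the same second factor in Lemma~\ref{AB}, and that factor vanishes at our point.

Suppose first that $c=c'$, so $d\ne d'$. The series $\delta_d+\iota(c,d)$ has the same leading term as $\delta_d$, except that it is doubled if $c=e$ and $d\in\mathbb Z$. So \eqref{eq} forces $\{d,d'\}=\{1,e+1\}$, and then $\iota(c,1)=\iota(c,e+1)$. If $c\notin\mathbb Z$, these series have different orders. If $c\in\mathbb Z$, their leading coefficients are $2c\eps$ and $c\eps$. Both are contradictions.

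So $\{c,d\}$ and $\{c',d'\}$ are disjoint. The lowest terms of \eqref{eq} come from the $\delta$'s and do not cancel on either side. Up to symmetry, comparing them leaves three cases.

\emph{(1) $c=1$, $c'=e+1$, and $\delta_d,\delta_{d'}$ have order greater than $e+1$.} Cancel $\delta_1=\delta_{e+1}$. Then $\delta_d$ and $\delta_{d'}$ have the same leading term, so $d=d'$, a contradiction.

\emph{(2) $c=d=1$ and $c'=d'=e+1$.} Then $\iota(1,1)=\iota(e+1,e+1)$. But their orders are $e+2$ and at least $2e+2$.

\emph{(3) $c=2$, $c'=d'=e+2$, and $\delta_d$ has order greater than $e+2$.} Treat $Y=y^e$ as an independent variable in \eqref{A3}. For $a=2+je$, the part of $A_1(e,a)$ that depends on $a$ is, modulo $y^3$,
\[
-y^2\big(Y^j(1-Y)-z^3(Yz^e)^j(1-Yz^e)\big).
\]
Modulo $y$, the branch satisfies $1-Y=z(1-Yz^e)$. So the combination of these expressions for $j=0,1,2$ with coefficients $1,-2,1$ vanishes on it. Hence $\delta_2-2\delta_{e+2}+\delta_{2e+2}\equiv0\pmod{y^3}$.

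Modulo $Y^2$, formula \eqref{A3} gives $\Phi[e]\equiv\eps Y(1-y)$ and $\delta_{e+2}\equiv\eps Yy^2(1-y)$. For $n\in\mathbb Z_{>0}$ it gives
\[
\Phi[e]+\delta_n\equiv\eps Y\,\frac{1-y-y^n+y^{n+2}+y^{2n+1}-y^{2n+2}}{1-(n+1)y^n+ny^{n+1}}.
\]
Thus $\delta_2\equiv\eps Y(2y^2-5y^3+9y^4+\cdots)$ and $\delta_3\equiv\eps Y(3y^3-7y^4+\cdots)$. Equation \eqref{eq} becomes
\[
\delta_d+\iota(2,d)-\iota(e+2,e+2)=\delta_{2e+2}+\eps Y(3y^3-9y^4)+O(Yy^5)+O(Y^2y^3).
\]
The right side has order at most $e+3$, so its leading term is that of $\delta_d$.
\begin{itemize}
\item If $e<1$ and $e\ne\frac12$, this forces $d=2e+2$. The term $3\eps y^{e+3}$ is then unmatched.
\item If $e=\frac12$, the leading term is $6\eps y^{e+3}$. No $\delta_d$ begins in this way.
\item If $e>1$, it forces $d=3$. As $e\notin\mathbb Z$, no monomial $Y^jy^i$ with $i,j\ge2$ equals $y^{e+4}$. So the coefficients of $y^{e+4}$ give $-7\eps=-9\eps$.
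\end{itemize}
Each is a contradiction.
\end{proof}

\subsection{}
\begin{proposition}\label{tri}
Every member is degenerate.
\end{proposition}
\begin{proof}
First note that the numerator vanishes on $y^N=1$ if the leaves are $(N,N-k,N-k)$, or $(N,N,a)$ with $N\mid a+k$. In the usual coordinates $(l_1,\dots,l_4)$ of $D_4$, the weight $\lambda+\rho$ is then $(2N,N,N-k,0)$ or $(N+a+k,N+k,N,0)$. Three coordinates are divisible by $N$. So in every Weyl conjugate, $N$ divides one of the leaf labels $l_1-l_2$, $l_3\pm l_4$. Now apply \eqref{coset}.

Define the \emph{size} of a member to be its largest leaf label, except that the leaves $(c+k,c,c)$ have size $c$. By Proposition~\ref{divide}, the size is a multiple of $k$. It equals $k$ exactly for degenerate members. Suppose that there are nondegenerate members, and let $N$ be their largest size.

Put $y=e^{2iu}$, $Z=ze^{3iu}$ and $S(n)=\sin nu$. Take for $K$ in \eqref{coset} the set of leaves. Each term $\pm z^ny^p\prod[a_j']$ has $\sum a_j'=\sum a_j+3n-2p$. So, up to a unit, the numerator is
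\begin{equation}\label{sines}
\prod_jS(a_j)-Z^k\prod_jS(a_j+k)+\sum_jZ^{k+a_j}S(k)\prod_{i\ne j}S(k+a_i+a_j)+\cdots.
\end{equation}
This is a polynomial in $Z^k$. Each omitted exponent is at least $k+a_i+a_j$ for some $i\neq j$.

We work near $u=\pi/N$, $Z=0$, with the coordinate $\tau=-S(N)$, and consider branches $\tau=\varphi(Z)$ with $\varphi\ne0$. By the first paragraph and \S\ref{degenerate}, only nondegenerate members of size $N$ have such a branch. For these put $B=k\pi/N$ and $\varrho(a)=S(a+k)/S(a)|_{u=\pi/N}$. The following table lists all of them, with their nonzero branches read from \eqref{sines}. In rows 4 and 5 the second branch is $\tau=0$, by the first paragraph.
\[
\begin{array}{cll}
&\text{leaves}&\text{branches}\\ \hline
1&(N,N-k,a),\ a\le N-2k&\tau=C_1Z^{a+k}+C_2Z^{a+2k}+\cdots,\quad C_1C_2\ne0\\
2&(N,N,N)&\tau^3=Z^k\sin^3B+\cdots\\
3&(N,N,a),\ a\le N-2k\text{ or }a=N+k\ge4k&\tau^2=\varrho(a)Z^k\sin^2B+\cdots\\
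4&(N,N,N-k)&\tau=-Z^k\sin B+\cdots\\
5&(N,N,N+k),\ N=2k&\tau=-2Z^k+\cdots\\
6&(N,a,a'),\ a,a'\le N-2k&\tau=\varrho(a)\varrho(a')Z^k\sin B+\cdots
\end{array}
\]
The function $\varrho(a)=\cos B+\sin B\cot(a\pi/N)$ is decreasing and exceeds $\frac12$ for $k\le a\le N-2k$. Also $\varrho(N+k)=\varrho(k)$.

In rows 2--6, a branch of order $\kappa$ is a power series in $Z^\kappa$. In row 1 it is not, and its first two exponents determine $a$ and $k$. So no member lies in row 1. In row 2 there is a branch with non-real leading coefficient. This happens in no other row, and the order determines $k$. So row 2 is empty too.

Each member in rows 3--5 has a branch with negative leading coefficient, unlike those in row 6. We show that this branch determines the member. Rows 4 and 5 are distinguished by the coefficient. Suppose that a member of row 3 shared its branch with one of rows 4 and 5. The latter would have central label $k/2\le N/6$, so it would lie in row 4, and $\varrho(a)\sin^2B=\sin^2(B/2)$. This is impossible, since $B\le\pi/3$ and $\varrho(a)>\frac12$.

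Within row 3, the leading term leaves only the ambiguity between $a=k$ and $a=N+k$. The next coefficient determines the logarithmic derivative of $S(a+k)/S(a)$ at $u=\pi/N$. Its two values differ by $N(\cot2B-\cot B)\ne0$. So rows 3--5 are empty.

It remains to separate two members of row 6 with the same $k$. For $\alpha=a\pi/N$ and $\beta=\alpha+B<\pi$, put
\[
h(\alpha)=\log\frac{\sin\beta}{\sin\alpha},\qquad g(\alpha)=\beta\cot\beta-\alpha\cot\alpha.
\]
Let $J$ be the coefficient of $Z^k$ in the branch. It determines $h(\alpha)+h(\alpha')$. By \eqref{sines}, the coefficient of $Z^{2k}$ is
\[
J^2\Big(\frac{N+k}{N}\cot B+\frac{g(\alpha)+g(\alpha')}{\pi}\Big)-C.
\]
Here $C$ comes from the third term of \eqref{sines}, and is zero unless $a$ or $a'$ equals $k$. A leaf $a=k$ contributes $S(2k)S(2k+a')/S(a')\ge0$ to $C$.

Now $h$ is strictly decreasing, and
\[
\frac{dg}{dh}=1+\frac1{\sin B}\Big(\frac{\beta\sin\alpha}{\sin\beta}-\frac{\alpha\sin\beta}{\sin\alpha}\Big),\qquad
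\frac{d}{d\alpha}\frac{dg}{dh}=\sum_{\theta\in\{\alpha,\beta\}}\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}>0.
\]
So $g$ is a strictly concave function of $h$. Of two different pairs $\{\alpha,\alpha'\}$ with the same $J$, one lies strictly between the entries of the other. The inner pair has the larger value of $g(\alpha)+g(\alpha')$, and has $C=0$. So its coefficient of $Z^{2k}$ is strictly larger. Hence row 6 is also empty, contrary to the choice of $N$.
\end{proof}

Together with \S\ref{degenerate}, this completes the proof of Theorem~\ref{indep}.

\section{Unique factorization for restricted parabolic Verma modules}\label{last}

\subsection{Graph automorphisms}
\begin{proof}[Proof of Theorem~\ref{main}]
Pairs related by $\approx$ have the same restricted numerator, which gives one direction.

Conversely, suppose that the characters agree. Their highest weights give $\sum\lambda_i=\sum\mu_i$ on $\h^\Gamma$. Cancel these and the denominators, and take logarithms. We get $\sum_{I\neq\emptyset}L_I=0$, with $L_I=\sum_af_I(a)\log U_I(a)$. Here $f_I(a)$ is the multiplicity of an $\approx$-class on the left minus its multiplicity on the right.

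Suppose that some $f_I$ is nonzero, and choose such an $I$ maximal. Then $L_I$ has no monomial involving all the variables of $I$, since no other summand could cancel it. If $I$ is not a fork, its labellings are constant on orbits, and this contradicts Proposition~\ref{old}. If $I$ is a fork, Lemma~\ref{split} gives $L_I=0$, which contradicts Theorem~\ref{indep}.

So the factors with nonempty $I$ match. The remaining factors are equal in number, and match as well.
\end{proof}

\subsection{Finite type}
\begin{proof}[Proof of Theorem~\ref{finite}]
Outside type $A$ the whole diagram is a fork, and Theorem~\ref{main} applies. So let $\g=\mathfrak{sl}_n$ with $n\ge3$. Trivial factors can be added, so it suffices to treat $r=3$ and $r=2$.

\smallskip
\emph{Three factors.} Choose a set $C=-C$ of $n-3$ integers, and positive integers $u_1<u_2<u_3$ larger than all elements of $C$. For $i\ne j$, let $V_{ij}$ be the simple module whose numerator is $D(C\cup\{u_i,-u_i,u_j\})$. By Lemma~\ref{AB}, this numerator is $\pm X_iY_{ij}$, where $X_i$ depends only on $i$ and $Y_{ij}=Y_{ji}$. Hence
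\[
V_{12}\otimes V_{23}\otimes V_{31}\quad\text{and}\quad V_{21}\otimes V_{32}\otimes V_{13}
\]
have the same character on the Cartan subalgebra $\h^\Gamma$ of $\g^\Gamma$, the sign being fixed by positivity. So they are isomorphic over $\g^\Gamma$. The sum of the labels is an invariant of $\approx$. It is $u_1+u_2$ for $V_{12}$. For the factors on the right it is $2u_2$, $2u_3$ and $u_1+u_3$, all of which are larger.

\smallskip
\emph{Two factors, $n$ even.} We recover the factors from the product of the numerators. Setting $z=0$ gives the multiset of the four arms, by Proposition~\ref{old}. Setting the arm variables to zero gives the two middle labels. Let $j$ be the smaller one. By \eqref{Aj}, the coefficient of $z^j$ in the logarithm gives $\sum R_j(b)R_j(c)$, summed over the factors with middle label $j$.

The $R_j(b)$ are multiplicatively independent, because the $\ar b$ are and the map $b\mapsto b^{+j}$ is injective and has no cycles. So if only one factor has middle label $j$, its arms are determined. If both do, two pairings of the four arms with the same sum satisfy
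\begin{equation}\label{pairing}
0=R^{(1)}R^{(2)}+R^{(3)}R^{(4)}-R^{(1)}R^{(3)}-R^{(2)}R^{(4)}=(R^{(1)}-R^{(4)})(R^{(2)}-R^{(3)}),
\end{equation}
where $R^{(i)}$ belongs to the $i$-th arm. So the two pairings give the same factors.

\smallskip
\emph{Two factors, $n$ odd.} A labelling now consists of two \emph{halves} $\eta=(j,b)$ and $\eta'=(j',c)$, where $j,j'$ label the two middle nodes, which have variable $z$. Since these nodes are adjacent,
\[
-\log\frac{U}{\ar b\ar c}=\Lambda(\eta)+\Lambda(\eta')+\Lambda(\eta,\eta'),
\]
where $\Lambda(\eta)=z^jR_j(b)+\cdots$ depends only on $\eta$, and $\Lambda(\eta,\eta')=z^{j+j'}R_j(b)R_{j'}(c)+\cdots$.

As before, the product determines the four arms. On the $z$-axis it gives the multiset of the six numbers $j,j',j+j'$. Their maximum and their total determine the two sums $j+j'$, say $p\le p'$. By linear independence of the $R_j(b)$ and induction on $j$, the halves with $j<p$ are determined. If there are exactly two, they form one factor, and squaring the other reduces us to the case $p=p'$. Otherwise at least three halves are known, and hence so is the fourth.

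Now subtract all the $\Lambda(\eta)$. Consider two pairings $12|34$ and $13|24$ of the halves giving the same product, numbered so that $j_1+j_2=j_1+j_3=p$. If $p<p'$, the coefficient of $z^p$ gives $R^{(1)}R^{(2)}=R^{(1)}R^{(3)}$. If $p=p'$, then also $j_1=j_4$, and that coefficient gives \eqref{pairing}. In both cases the pairings give the same factors.
\end{proof}

\subsection{Twisted graph automorphisms}
A twisted graph automorphism $\tau$ of an untwisted affine algebra agrees on $\h$ with a diagram automorphism $\bar\tau$ fixing the affine node \cite[\S6.2]{RSVV}. For the fixed point algebras $D_n^{(2)}$ $(n\ge4)$, $E_6^{(2)}$ and $D_4^{(3)}$, the diagram $S$ of $\g$ is a fork for $\Gamma=\langle\bar\tau\rangle$. Theorem~\ref{main} therefore gives the following.

\begin{corollary}
Let $\g$ be of type $D_n^{(1)}$ $(n\geq4)$ or $E_6^{(1)}$, and let $\tau$ be a twisted graph automorphism. Let $\lambda_i,\mu_i$ be arbitrary dominant integral weights. If $\bigotimes_{i=1}^rV(\lambda_i)$ and $\bigotimes_{i=1}^rV(\mu_i)$ are isomorphic over $\g^\tau$, then $\sum\lambda_i=\sum\mu_i$ on $\h^\tau$, and there is $\sigma\in\mathfrak S_r$ with $(\lambda_i,S)\approx(\mu_{\sigma i},S)$ for all $i$. \qed
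\end{corollary}

\end{document}
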